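\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calD}{{\cal D}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calG}{{\cal G}}
\newcommand{\calP}{{\cal P}}
\newcommand{\calR}{{\cal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Closed Formulas and Exact Denominators\\ for Hamiltonian Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Treschev expressed the normal form of a Hamiltonian with one degree of freedom through an explicit nonlinear functional. We extend this functional to any number of nonresonant degrees of freedom. For an arbitrary quadratic part, possibly resonant or non-semisimple, we write the normal form and a symplectic normalizing transformation as sums over rooted trees with product weights. In the semisimple case every small divisor in this formula for the normal form is unavoidable. In the nonresonant case the multiplicities are optimal as well: we find the denominator of each coefficient of the normal form in lowest terms and show that it is the least common denominator of the summands.
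\end{abstract}

\section{Introduction}

Consider a formal Hamiltonian in the variables $z=(x,y)\in\mC^{2n}$,
$$
  H=H_2+H_*,\qquad
  H_*=\sum_{|\alpha|+|\beta|\ge3}H_{\alpha\beta}x^\alpha y^\beta,\qquad
  \alpha,\beta\in\mZ_+^n,
$$
where $H_2$ is a quadratic form. The symplectic structure is $dy\wedge dx$. Our conventions for Hamiltonian vector fields and for the Poisson bracket are
$$
  X_F=(\partial F/\partial y,\,-\partial F/\partial x),\qquad
  \{F,G\}=DG\cdot X_F .
$$
For $k\in\mZ^n$ we write $|k|=\sum|k_j|$ and $\langle\lambda,k\rangle=\sum\lambda_jk_j$. The vectors $e_j$ form the standard basis of $\mZ^n$, and $O_m$ stands for terms of degree at least $m$. All series in $z$ are formal.

A {\it normal form} of $H$ is a series
$$
  H\circ\Phi=H_2+N_*,\qquad N_*=\sum N_{\alpha\beta}x^\alpha y^\beta=O_3,
$$
such that $\Phi=z+O_2$ is symplectic and $N_*$ Poisson commutes with the semisimple part of $H_2$. If $H_2$ itself is semisimple, we choose coordinates in which
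\begin{equation}
\label{semi}
  H_2=\langle\lambda,w\rangle,\qquad w=(x_1y_1,\ldots,x_ny_n).
\end{equation}
The vector $\lambda$ is {\it nonresonant} if $\langle\lambda,k\rangle\ne0$ for all $k\in\mZ^n\setminus\{0\}$. In this case the normal form is unique and is a series in $w$, see \cite{Birk}. We denote it by $\nu(w)=\langle\lambda,w\rangle+\nu_*(w)$.

Treschev \cite{Tre} studied the problem of writing $N_*$ directly in terms of $H_*$, with no recursion. For $n=1$ he proved that
\begin{equation}
\label{1dof}
  \nu\Big(w-\frac{S(w)}\lambda\Big)=\lambda w,\qquad
  S=\sum_{m=1}^\infty\frac{(-1)^{m-1}}{\lambda^{m-1}m!}\,
     \partial_w^{m-1}\langle H_*^m\rangle ,
\end{equation}
where $\langle\,\cdot\,\rangle$ retains the monomials which are powers of $w=xy$. For any $n$ and semisimple $H_2$ he obtained a formula of another kind: a sum of iterated Poisson brackets over marked binary trees, weighted by products of Bernoulli numbers. Its summands contain small divisors which disappear from the total sum. This leads to three questions.
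\begin{itemize}
\item Does (\ref{1dof}) extend to $n>1$?
\item Is there a closed formula for every $H_2$, and can it be free of fictitious divisors?
\item What are the true denominators of the coefficients of the normal form?
\end{itemize}
They are treated in Theorems \ref{theo:S}--\ref{theo:den} and Proposition \ref{prop:res}.

\section{Main results}

We use the following notation for a rooted tree $t$. Its root is $o$ and the number of its vertices is $|t|$. The branch $t_v$ consists of the vertex $v$ and its descendants. If $v\ne o$, then $v'$ is the parent of $v$. Children are not ordered. A sum $\sum_t$ contains one rooted tree from each isomorphism class, and $\sigma(t)$ is the number of automorphisms of $t$.

\subsection{The functional $S$ in any dimension}

Let $\lambda$ in (\ref{semi}) be nonresonant. We call $\alpha-\beta$ the {\it momentum} of the monomial $x^\alpha y^\beta=x^{\alpha-\beta}w^\beta$ and collect terms with equal momenta:
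$$
  H_*=\sum_{k\in\mZ^n}h_k(w)\,x^k,\qquad
  h_k(w)=\sum_\beta H_{\beta+k,\beta}\,w^\beta .
$$
Put $\rho_k=k/\langle\lambda,k\rangle$ for $k\ne0$, and let $\rho_0\in\mC^n$ be arbitrary. If the vertices of $t$ carry vectors $k_v\in\mZ^n$, we put $k(v)=\sum_{u\in t_v}k_u$. Define
\begin{equation}
\label{S}
  S[H]=\sum_t\frac{(-1)^{|t|-1}}{\sigma(t)}
       \sum_{(k_v):\;k(o)=0}\;
       \prod_{v\ne o}\langle\rho_{k(v)},\partial_{v'}\rangle\;
       \prod_{v}h_{k_v}(w).
\end{equation}
Here $\partial_u$ is the gradient in $w$, applied only to the factor $h_{k_u}$. Monomials of $H_*$ of degrees $d_v$ produce terms of degree $2+\sum(d_v-2)$ in $z$. Thus every coefficient of $S[H]$ is a finite sum.

\begin{theo}
\label{theo:S}
For any $n$, any nonresonant $\lambda$ and any $\rho_0$ the series $S=S[H]$ satisfies
\begin{equation}
\label{nuS}
  \nu_*\big(w-\rho_0S(w)\big)=S(w).
\end{equation}
In particular, $\nu_*=S$ if $\rho_0=0$, and $\nu(w-\rho_0S)=\langle\lambda,w\rangle$ if $\langle\lambda,\rho_0\rangle=1$.
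\end{theo}

Take $n=1$ and $\rho_0=1/\lambda$. Then all $\rho_k$ are equal to $1/\lambda$. By Cayley's formula the sum of $\prod_{v\ne o}\partial_{v'}$ over the rooted trees with vertex set $\{1,\ldots,m\}$ is $(\partial_1+\ldots+\partial_m)^{m-1}$. Hence Theorem \ref{theo:S} turns into (\ref{1dof}).

Equation (\ref{nuS}) determines each of the series $S$, $\nu_*$ from the other. So $S[H]$ is invariant under symplectic transformations $z+O_2$, and $H$ is formally linearizable if and only if $S[H]=0$. For $n=1$ this is the isochronicity criterion of \cite{Tre1,Tre}.

\subsection{Arbitrary quadratic part}

Now let $H_2$ be any quadratic form. Put $X_{H_2}=Az$ and $f=X_{H_*}$. Let $\calD$ be the Lie derivative along $Az$. On functions $F$ and on vector fields $u$ it is given by
$$
  \calD F=\{H_2,F\},\qquad \calD u=Du\cdot Az-Au .
$$
Each space of homogeneous polynomials, scalar or vector, is the direct sum of the generalized kernel of $\calD$ and an invariant subspace where $\calD$ is invertible. Let $\calA$ be the projection onto the first summand. Let $\calB$ be zero on the first summand and $\calD^{-1}$ on the second. The normal form condition reads $\calA N_*=N_*$. In each degree, for small $\eps\ne0$,
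\begin{equation}
\label{R}
  (\calD+\eps)^{-1}=\sum_{m\in\mZ}\eps^m\calR_m,\qquad
  \calR_m=\begin{cases}(-1)^m\calB^{m+1},&m\ge0,\\
                       (-\calD)^{-m-1}\calA,&m<0.\end{cases}
\end{equation}
If $H_2$ is semisimple, then $\calR_m=0$ for $m<-1$.

A {\it marking} $a$ of a rooted tree assigns an integer $a_v$ to each vertex. For a vertex $v$ with children $c_1,\ldots,c_q$, $q\ge0$, put
$$
  b_v=a_{c_1}+\ldots+a_{c_q},\qquad m_v=b_v-a_v,\qquad
  Q_v=\calR_{m_v}\big(D^qf(Q_{c_1},\ldots,Q_{c_q})\big).
$$
Thus $Q_v$ is the vector field obtained by placing $f$ at the vertices of $t_v$, differentiating each vertex along its children, and applying one operator $\calR_m$ at each vertex. The weight of the marked tree is $\mu(t,a)=\prod_v\mu_v$, where
\begin{equation}
\label{mu}
  \mu_v=\begin{cases}
    \dfrac{b_v!}{a_{c_1}!\cdots a_{c_q}!}
       &\mbox{if all }a_{c_j}\ge0,\\[4mm]
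    \dfrac{|t_{c_i}|}{|t_v|}\cdot
    \dfrac{b_v(b_v-1)\cdots(a_{c_i}+1)}{\prod_{j\ne i}a_{c_j}!}
       &\mbox{if }a_{c_i}<0\mbox{ and }a_{c_j}\ge0\mbox{ for }j\ne i,\\[4mm]
    0&\mbox{otherwise.}
  \end{cases}
\end{equation}
The product in the numerator of the second line has $b_v-a_{c_i}$ factors. Empty products equal 1.

\begin{theo}
\label{theo:all}
For any $H_2$ the transformation
\begin{equation}
\label{Phi}
  \Phi=z+\sum_t\;\sum_{a:\;a_o=0}\frac{\mu(t,a)}{\sigma(t)}\,Q_o
\end{equation}
is symplectic, and $H\circ\Phi=H_2+N_*$ is a normal form, with
\begin{equation}
\label{N}
  N_*=\sum_t\sum_a\frac{\mu(t,a)}{|t|\,\sigma(t)}\;
      \calA\big(D^qH_*(Q_{c_1},\ldots,Q_{c_q})\big).
\end{equation}
In (\ref{N}) $c_1,\ldots,c_q$ are the children of the root, and $a$ runs over the markings which vanish at the root and at its children.
\end{theo}

Both sums are finite in each degree. Indeed, the degree bounds $|t|$ from above and the $m_v$ from below, while the sum of the $m_v$ is zero. For semisimple $H_2$ the trees with at most three vertices give
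\begin{eqnarray*}
  N_*&=&\calA\Big[H_*+\frac12DH_*\cdot\calB f+\frac16D^2H_*(\calB f,\calB f)\\
  &&\quad+\frac13DH_*\cdot\Big(\calB(Df\cdot\calB f)-\calB^2(Df\cdot\calA f)
        -\frac12\calA(Df\cdot\calB^2f)\Big)+\ldots\Big].
\end{eqnarray*}

\subsection{Denominators of the coefficients $N_{\alpha\beta}$}

Suppose that (\ref{semi}) holds. Expand (\ref{N}) completely, choosing one monomial of $H_*$ at each vertex and one of the $2n$ coordinates of each vector $Q_v$. We call the resulting summands {\it elementary terms}. Let $k_v$ be the momentum of the monomial at $v$. In an elementary term $\calD$ acts on $Q_v$ as multiplication by $\omega_v=\langle\lambda,k(v)\rangle$. Therefore in a nonzero elementary term
\begin{equation}
\label{m}
  m_v=-1\ \mbox{ if }\omega_v=0,\qquad
  m_v\ge0\ \mbox{ if }\omega_v\ne0\qquad(v\ne o),\qquad
  \sum_{v\ne o}m_v=0,
\end{equation}
and $\lambda$ enters only through the denominator $\prod_{\omega_v\ne0}\omega_v^{m_v+1}$. The nonzero numbers $\omega_v$ are the {\it divisors} of the term.

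For nonresonant $\lambda$ the coefficient $N_{\alpha\alpha}$ is a polynomial in the $H_{\gamma\delta}$ and a rational function of $\lambda$. Let $d=|\alpha|\ge2$. Let $K_\alpha$ be the set of primitive vectors $k\in\mZ^n$, one from each pair $\pm k$, such that
\begin{equation}
\label{K}
  (|k_1|,\ldots,|k_n|)\le\alpha+e_j\quad\mbox{componentwise for some }j.
\end{equation}
Put $l(k,\alpha)=\sum_{i:\,k_i=0}\alpha_i$ and
$$
  \Delta_\alpha=\prod_{k\in K_\alpha}\langle\lambda,k\rangle^{p(k,\alpha)},\qquad
  p(k,\alpha)=\begin{cases}
     2d-3,&|k|=1,\\
     d-2,&|k|=2,\\
     2d-3-l(k,\alpha),&|k|=3,\\
     d+2-|k|,&|k|\ge4.\end{cases}
$$

\begin{theo}
\label{theo:den}
In the nonresonant case the following holds for all $n$ and all $\alpha$ with $|\alpha|\ge2$.

(a) The denominator of every nonzero elementary term of $N_{\alpha\alpha}$ divides $\Delta_\alpha$ in $\mQ[\lambda]$.

(b) The product $\Delta_\alpha N_{\alpha\alpha}$ is a polynomial in $\lambda$ and the $H_{\gamma\delta}$ with integer coefficients. It has no common factor with $\Delta_\alpha$.
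\end{theo}

So no formula for $N_{\alpha\alpha}$ can have a smaller common denominator than (\ref{N}). In particular, $N_{\alpha\alpha}$ has poles only at resonances of order at most $d+1$, although normalization up to degree $2d$ meets resonances of order up to $2d$.
\smallskip

{\bf Example}. For $n=2$
$$
  \Delta_{(0,3)}=\lambda_1^3\lambda_2^3(\lambda_1^2-\lambda_2^2)
     (\lambda_1^2-4\lambda_2^2)^3(\lambda_1^2-9\lambda_2^2).
$$

The binary tree formula of \cite{Tre} does not have property (a). It contains the summand $\frac14\calA\{\calB\{\calB G_1,G_2\},G_3\}$. For $G_1=x_1x_2^5$, $G_2=y_2^3$, $G_3=y_1y_2^2$ this summand contributes to the coefficient of $w_2^4$ with the divisor $\lambda_1+5\lambda_2$, which does not divide $\Delta_{(0,4)}$.

For resonant $\lambda$ the normal form is not unique. Nevertheless no other choice of it removes a divisor of (\ref{N}).

\begin{prop}
\label{prop:res}
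Let $\lambda$ in (\ref{semi}) be arbitrary, and let $\omega$ be a divisor of a nonzero elementary term of $N_{\alpha\beta}$. Take any symplectic normalizing transformation whose coefficients are polynomials in the $H_{\gamma\delta}$ and which is the identity for $H_*=0$. In the corresponding normal form the coefficient of $x^\alpha y^\beta$ contains a term
$$
  \frac c\omega\,H_{\alpha'\beta'}H_{\alpha''\beta''},\qquad
  \langle\lambda,\alpha'-\beta'\rangle=\omega,\quad c\in\mZ\setminus\{0\}.
$$
\end{prop}

We do not claim that the multiplicities of the divisors are optimal for resonant $\lambda$. For non-semisimple $H_2$ we do not perform the further reduction by means of the nilpotent part.
\medskip

Apart from \cite{Tre}, the closest earlier results are the following. Paul and Sauzin \cite{PS} write normal forms as sums of iterated brackets with recursively defined coefficients, using Ecalle's mould calculus. Novelli, Paul, Sauzin and Thibon \cite{NPST}, following Menous, regularize zero divisors by one parameter and extract these coefficients by a recursive Birkhoff decomposition. Nikolaev \cite{Nik} derives an explicit generator of a normalizing transformation from Kato's resolvent series; an identity of the type (\ref{HF}) below appears there and is attributed to Vittot. These works assume semisimplicity. The steps of the Birkhoff procedure are encoded by decorated trees in \cite{AB}. Ecalle's expansions over rooted trees \cite{Eca,FMS} give a closed formula for the linearization of a vector field without resonances, a hypothesis which Hamiltonian fields never satisfy.

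Our proofs borrow several known ideas. Theorem \ref{theo:S} combines the classical Hamilton--Jacobi method of Poincar\'e and von Zeipel with a tree expansion of the kind used in KAM theory \cite{Eli}. In the proof of Theorem \ref{theo:all} the perturbation is switched on slowly, as in \cite{GML}. Using many regularizing parameters and averaging over the orders of their removal is Speer's idea from analytic renormalization \cite{Speer}. We show that this operation yields a symplectic normalization and that it can be carried out in closed form.

\section{Nonresonant case}

\subsection{Hamilton--Jacobi equation}

Assign the degree $k_1+\ldots+k_n+2|\beta|$ to the monomial $x^kw^\beta$, $k\in\mZ^n$, $\beta\in\mZ_+^n$. Let $\calG$ be the ring of series $G=\sum_kG_k(w)x^k$ having finitely many monomials below any given degree. The substitution $y_j=w_j/x_j$ embeds $\mC[[x,y]]$ in $\calG$ and preserves degrees. We put
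$$
  \langle G\rangle=G_0,\qquad
  \vartheta G=\sum_kk\,G_kx^k,\qquad
  \calP G=\sum_k\rho_kG_kx^k .
$$
The components of $\vartheta$ are the derivations $\vartheta_j=x_j\partial/\partial x_j$ at fixed $w$. In this section $H_*$ is regarded as an element $H_*(x,w)$ of $\calG$.

\begin{lem}
\label{lem:HJ}
There exists $u=u(x,J)\in\calG$ such that $\vartheta u=O_3$ and
\begin{equation}
\label{HJ}
  \langle\lambda,\vartheta u\rangle+H_*(x,J+\vartheta u)=\nu_*(J).
\end{equation}
\end{lem}

{\it Proof}. Let $(x,y)=\Phi(X,Y)$ be a symplectic normalizing transformation and $J_j=X_jY_j$. In the ring $\calG$ of the variables $X,J$ we have $x_j=X_j(1+O_1)$ and $w=J+O_3$. The substitution $(X,J)\mapsto(x,J)$ changes each monomial only by terms of higher degree. Hence it is invertible, and we may take $x,J$ as independent variables.

Since $\Phi$ is symplectic, $y\,dx-Y\,dX=dF$ for a power series $F$. This means that
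$$
  \sum_jw_j\frac{dx_j}{x_j}-\sum_jJ_j\frac{dX_j}{X_j}=dF .
$$
Evaluating both sides on $x_j\partial/\partial x_j$ at fixed $J$, we get $w-J=\vartheta u$, where $u=F+\sum_iJ_i\log(X_i/x_i)$. The logarithms belong to $\calG$ because $X_i/x_i=1+O_1$. Now (\ref{HJ}) is the equation $H\circ\Phi=\nu(J)$. \qed

\subsection{Proof of Theorem \ref{theo:S}}

Put $G=H_*(x,J+\vartheta u)$. Comparison of the coefficients of $x^k$ in (\ref{HJ}) gives $G_0=\nu_*(J)$ and $u_k=-G_k/\langle\lambda,k\rangle$ for $k\ne0$. Thus $\vartheta u=\rho_0\nu_*(J)-\calP G$.

From now on let $w$ denote the new independent variable $J+\rho_0\nu_*(J)$. This change of variable is invertible and commutes with $\calP$ and $\langle\,\cdot\,\rangle$. We obtain
\begin{equation}
\label{G}
  G=H_*(x,w-\calP G),\qquad
  \langle G\rangle=\nu_*\big(w-\rho_0\langle G\rangle\big).
\end{equation}
It remains to show that $\langle G\rangle=S[H]$.

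The first equation in (\ref{G}) has only one solution $G=O_3$, because the terms of degree $m$ on its right side involve only terms of $G$ of degree less than $m$. To solve it we use Taylor's formula in the following form. If $U=\sum_tU[t]/\sigma(t)$, then
\begin{equation}
\label{taylor}
  F(\,\cdot+U)=\sum_t\frac1{\sigma(t)}\,D^qF\big(U[t_{c_1}],\ldots,U[t_{c_q}]\big),
\end{equation}
where $c_1,\ldots,c_q$ are the children of the root. Indeed, a collection of $q$ branches with multiplicities $r_1,r_2,\ldots$ can be ordered in $q!/\prod r_i!$ ways, and $\sigma(t)=\prod r_i!\prod\sigma(t_{c_j})$. Define
$$
  G[t]=(-1)^qD_w^qH_*\big(\calP G[t_{c_1}],\ldots,\calP G[t_{c_q}]\big)=O_{|t|+2}.
$$
By (\ref{taylor}) the solution is $G=\sum_tG[t]/\sigma(t)$. Substitute $H_*=\sum h_kx^k$ at each vertex. The operator $\calP$ multiplies the contribution of the branch $t_v$ by $\rho_{k(v)}$, and the average selects the terms with $k(o)=0$. This gives (\ref{S}). \qed

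\section{Normalization by constant terms}

In this section and the next one $H_2$ is arbitrary.

\subsection{The algebra $\calE$}

Fix $s\ge1$ and take variables $\eps_1,\ldots,\eps_s$. For $C\subset\{1,\ldots,s\}$ put $\eps_C=\sum_{i\in C}\eps_i$. Let $E_C$ be the ring of rational functions of $\eps_i$, $i\in C$, whose denominators are products of factors $\omega+\eps_B$ with $\omega\in\mC$ and $\emptyset\ne B\subset C$. In the connected Reinhardt domain
\begin{equation}
\label{dom}
  0<|\eps_i|<r,\qquad |\eps_j|<|\eps_i|/4\qquad(i,j\in C,\ i<j)
\end{equation}
we have $\sum_{j>i}|\eps_j|<|\eps_i|/3$. So any $\varphi\in E_C$ is holomorphic there for small $r$. Let $\ct\varphi$ be the constant term of its Laurent series. It equals the mean value of $\varphi$ over any torus $\{|\eps_i|=r_i\}$ contained in (\ref{dom}). This description gives three properties.
\smallskip

(i) If $\varphi\in E_B$, $\psi\in E_C$ and $B\cap C=\emptyset$, then $\ct(\varphi\psi)=\ct\varphi\cdot\ct\psi$.

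(ii) An order preserving renumbering of the variables does not change $\ct\varphi$.

(iii) If $\varphi$ is homogeneous of nonzero degree, then $\ct\varphi=0$.
\smallskip

Take commuting variables $\eta_1,\ldots,\eta_s$ with $\eta_i^2=0$, and put
$$
  \eta^C=\prod_{i\in C}\eta_i,\qquad
  \calE=\bigoplus_CE_C\,\eta^C,\qquad
  g=\eta_1+\ldots+\eta_s .
$$
Since $\eta^B\eta^C=0$ unless $B$ and $C$ are disjoint, property (i) shows that $\ct$, applied to each component, is a ring homomorphism on $\calE$. The formula
$$
  \partial_\tau(\varphi\,\eta^C)=\eps_C\,\varphi\,\eta^C
$$
defines a derivation of $\calE$. It is the derivative in time $\tau$ if one thinks of $\eta_i$ as a multiple of $e^{\eps_i\tau}$.

We consider functions, vector fields and differential forms in $z$ with Taylor coefficients in $\calE$. The subscript $C$ denotes the coefficient of $\eta^C$. For $C\ne\emptyset$ the matrix of $(\calD+\eps_C)^{-1}$ in any fixed degree has entries in $E_C$. Hence $\calD+\partial_\tau$ is invertible on objects whose component with $C=\emptyset$ is zero.

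\subsection{The transformation}

Put $H^g=H_2+gH_*$. Define $\Omega=z+u$ by
\begin{equation}
\label{u}
  u=(\calD+\partial_\tau)^{-1}\big(g\,f(z+u)\big),\qquad u_\emptyset=0 .
\end{equation}
This equation determines $u_C=O_{|C|+1}$ by induction on $|C|$. The component $u_C$ does not depend on $s$, and it is obtained from $u_{\{1,\ldots,|C|\}}$ by the order preserving renumbering. By (ii) and the identity $\sum_{|C|=j}\eta^C=g^j/j!$,
\begin{equation}
\label{Phig}
  \ct\Omega=\Phi^g:=z+\sum_{j\ge1}g^j\Phi_j,\qquad
  \Phi_j=\frac1{j!}\ct u_{\{1,\ldots,j\}} .
\end{equation}
As $\Phi_j=O_{j+1}$, the series $\Phi^g$ also makes sense for a complex number $g$.

\begin{lem}
\label{lem:norm}
The transformation $\Phi^1$ is symplectic and
\begin{equation}
\label{HF}
  H\circ\Phi^1=H_2+\int_0^1\calA\big(H_*\circ\Phi^g\big)\,dg .
\end{equation}
\end{lem}

{\it Proof}. Equation (\ref{u}) can be written as
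$$
  \partial_\tau\Omega+D\Omega\cdot Az=X_{H^g}\circ\Omega .
$$
The field $X_{H^g}$ preserves $dy\wedge dx$ and $H^g$. Therefore the chain rule gives
\begin{equation}
\label{two}
  (\calD+\partial_\tau)\,\Omega^*(dy\wedge dx)=0,\qquad
  (\calD+\partial_\tau)(H^g\circ\Omega)=(\partial_\tau g)\,H_*\circ\Omega .
\end{equation}
The form $\Omega^*(dy\wedge dx)-dy\wedge dx$ is annihilated by $\calD+\partial_\tau$ and has no component with $C=\emptyset$. Hence it is zero, and $\Omega$ is symplectic.

Put $K=H^g\circ\Omega$ and $Y=H_*\circ\Omega$. By the second equation in (\ref{two}), for $C\ne\emptyset$
$$
  K_C=\sum_{i\in C}\eps_i(\calD+\eps_C)^{-1}Y_{C\setminus\{i\}}
     =\sum_{i\in C}\sum_{m}\eps_i\eps_C^m\,\calR_mY_{C\setminus\{i\}} .
$$
In the $i$-th summand take first the mean value over the circle $|\eps_i|=r_i$. The factor $Y_{C\setminus\{i\}}$ does not depend on $\eps_i$. If $m\ge0$ or $i\ne\min C$, the function $\eps_i\eps_C^m$ is holomorphic inside the circle and vanishes at its center, so its mean value is zero. If $m<0$ and $i=\min C$, this function is holomorphic outside the circle, including infinity. Its mean value is then its value at infinity, which is 1 for $m=-1$ and 0 for $m<-1$. As $\calR_{-1}=\calA$, we conclude that
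\begin{equation}
\label{KY}
  \ct K_C=\calA\ct Y_{C\setminus\{\min C\}} .
\end{equation}

Now we use that $\ct$ is a ring homomorphism. It follows that $\Phi^g$ is symplectic and
$$
  \ct K=H^g\circ\Phi^g=:H_2+\sum_{j\ge1}g^jN^{(j)},\qquad
  \ct Y=H_*\circ\Phi^g=:\sum_{j\ge0}g^jY^{(j)} .
$$
Equation (\ref{KY}) says that $j!\,N^{(j)}=(j-1)!\,\calA Y^{(j-1)}$ for $j\le s$. The elements $1,g,\ldots,g^s$ are linearly independent and $s$ is arbitrary. Hence all these statements hold for power series in an indeterminate $g$. In each degree in $z$ these series are polynomials in $g$, so we can put $g=1$. \qed

\section{Computation of the weights}

Let $(t,a)$ be a marked tree. By the definition of $m_v$,
\begin{equation}
\label{am}
  a_v=-\sum_{u\in t_v}m_u ,
\end{equation}
so markings are in one-to-one correspondence with integer collections $(m_v)$. A numbering of the vertices by $1,\ldots,|t|$ attaches a variable $\eps_v$ to each vertex. Put
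$$
  F_v=\eps_{t_v}^{a_v}\prod_{u\in t_v}\eps_{t_u}^{m_u} .
$$
By (\ref{am}) this function is homogeneous of degree zero. By (ii) the number $\ct F_v$ depends only on the order which the numbering induces on $t_v$.

\begin{lem}
\label{lem:mu}
The arithmetic mean of $\ct F_v$ over all orderings of $t_v$ equals $\prod_{u\in t_v}\mu_u$.
\end{lem}

{\it Proof}. For a leaf $F_v=\mu_v=1$. In general, with $c$ running over the children of $v$,
$$
  F_v=\Big(\eps_v+\sum_c\eps_{t_c}\Big)^{b_v}\prod_c\eps_{t_c}^{-a_c}F_c .
$$
One of the summands $\eps_v$, $\eps_{t_c}$ contains the variable with the least number. We call it dominant. In the domain (\ref{dom}) its modulus exceeds the sum of the moduli of the other summands. So the first factor expands in a multinomial series, uniformly convergent on each torus, in the monomials $\eps_v^{j}\prod_c\eps_{t_c}^{j_c}$. Only the dominant summand can have a negative exponent. By (i) and (iii) only the monomial with $j=0$ and all $j_c=a_c$ contributes to the constant term. Hence
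$$
  \ct F_v=\kappa\prod_c\ct F_c,
$$
where $\kappa$ is the coefficient of this monomial. There are three cases.

If all $a_c\ge0$, then $b_v\ge0$ and $\kappa=b_v!/\prod a_c!$ for every ordering.

If exactly one child $c$ has $a_c<0$, then $\kappa=0$ unless $\eps_{t_c}$ is dominant. When it is dominant,
$$
  \kappa=b_v(b_v-1)\cdots(a_c+1)\Big/\prod_{\tilde c\ne c}a_{\tilde c}!\,.
$$

If at least two children have negative marks, then $\kappa=0$.

Choose the ordering of $t_v$ uniformly at random. The orders induced on the branches $t_c$ are uniform and independent of each other. They are also independent of the sets of positions which these branches occupy, and $\kappa$ depends only on these sets. The first vertex lies in $t_c$ with probability $|t_c|/|t_v|$. Thus the mean of $\kappa$ is the number $\mu_v$ from (\ref{mu}), and the lemma follows by induction. \qed

{\it Proof of Theorem \ref{theo:all}}. Expand $f(z+u)$ in (\ref{u}) by Taylor's formula. Since $\eta_i^2=0$, induction shows that $u_C$ is the sum, over all rooted trees $T$ with vertex set $C$, of the vector fields
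$$
  U_T=(\calD+\eps_C)^{-1}D^qf(U_{T_{c_1}},\ldots,U_{T_{c_q}}).
$$
By (\ref{R}) and (\ref{am}),
$$
  U_T=\sum_a\Big(\prod_v\eps_{T_v}^{m_v}\Big)Q_o .
$$
In each degree in $z$ this series converges uniformly on a small torus in (\ref{dom}). By (iii) only markings with $a_o=0$ contribute to $\ct U_T$, and for them the product in brackets is $F_o$.

The $j!$ numberings of a tree $t$ with $|t|=j$ produce each tree $T$ of this shape $\sigma(t)$ times. So (\ref{Phig}) and Lemma \ref{lem:mu} give
$$
  \Phi_j=\sum_{|t|=j}\;\sum_{a:\;a_o=0}\frac{\mu(t,a)}{\sigma(t)}\,Q_o .
$$
Thus $\Phi^1$ is the series (\ref{Phi}). By Lemma \ref{lem:norm} it is symplectic and normalizes $H$.

Finally, expand $H_*\circ\Phi^g$ by (\ref{taylor}). The children of the new root have zero marks, so $\mu_o=1$. A tree $t$ comes with the factor $g^{|t|-1}$, and the integral in (\ref{HF}) replaces this factor by $1/|t|$. We obtain (\ref{N}). \qed

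\section{Denominators}

In this section $H_2$ has the form (\ref{semi}). A nonzero elementary term is described by a tree with a monomial at each vertex. Each edge has a {\it color} $j$: it differentiates one of its ends in $x_j$ and the other in $y_j$. Each monomial is divisible by the product of the variables in which it is differentiated. We call $k(v)$ the momentum of the edge joining $v$ and $v'$.

To {\it contract} an edge of color $j$ with monomials $G',G''$ at its ends means to replace it by one vertex carrying $G'G''/w_j$. Contraction preserves the divisibility property and the momenta of the other edges. The degrees of all monomials remain at least 3, and the sum of the numbers $\deg G-2$ over the vertices does not change. If the term belongs to $N_{\alpha\beta}$, then contraction of all edges gives $x^\alpha y^\beta$.

\subsection{Proof of Theorem \ref{theo:den}(a)}

Let $k$ be primitive. Suppose that the denominator of a nonzero elementary term of $N_{\alpha\alpha}$ contains $\langle\lambda,k\rangle$ to a power $p\ge1$. Then some edge has a momentum which is a nonzero multiple of $k$. Let $j$ be its color. Contracting all other edges, we find that a monomial with this momentum divides $w^{\alpha+e_j}$. This implies (\ref{K}).

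Now return to the original tree and contract only the edges whose momenta are not in $\mZ k$. We get a tree with $r$ vertices. The momenta of their monomials lie in $\mZ k$, and at least two of them are nonzero. The degrees $d_i\ge3$ of these monomials satisfy
\begin{equation}
\label{deg}
  \sum_{i=1}^r(d_i-2)=2d-2 .
\end{equation}
By (\ref{m}) the sum of the $m_v$ over the edges with momenta in $\mZ k\setminus\{0\}$ is at most the number of edges with zero momentum. Hence $p\le r-1$. It remains to prove that $r\le p(k,\alpha)+1$.

A monomial with momentum $hk$, $h\in\mZ$, is a product of a monomial of degree $|h||k|$ and a monomial in $w$. There are four cases.

If $|k|=1$, then (\ref{deg}) gives $r\le2d-2$.

If $|k|=2$, then all $d_i$ are even. So $d_i\ge4$ and $r\le d-1$.

If $|k|\ge4$, then all $d_i\ge4$ and two of them are at least $|k|$. So $2(|k|-2)+2(r-2)\le2d-2$, that is, $r\le d+3-|k|$.

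Let $|k|=3$. Call an index $j$ passive if $k_j=0$. Variables with passive indices enter our $r$ monomials only through the products $w_j$. Let $l_i$ be the total exponent of these products in the $i$-th monomial, and let $L$ be the number of remaining edges of passive color. Then $\sum l_i-L=l(k,\alpha)$. If the $i$-th monomial contains a variable with a nonpassive index, then
$$
  d_i\ge\max(3,\,2l_i+2)\ge l_i+3 .
$$
Otherwise $d_i=2l_i\ge l_i+2$, and all edges at this vertex have passive colors. There are at most $L$ vertices of the second kind. To see this, fix a vertex with nonzero momentum and assign to each vertex of the second kind the first edge of the path towards it. By (\ref{deg}),
$$
  2d-2-r=\sum(d_i-3)\ge\sum l_i-L=l(k,\alpha),
$$
as required. \qed

\subsection{Proof of Theorem \ref{theo:den}(b)}

By (a), $\Delta_\alpha N_{\alpha\alpha}$ is a polynomial with rational coefficients. Take $\rho_0=0$ in (\ref{G}):
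\begin{equation}
\label{int}
  \nu_*=\langle G\rangle,\qquad
  G=\sum H_{\gamma\delta}\,x^{\gamma-\delta}(w-\calP G)^\delta .
\end{equation}
The vector $\rho_k$ depends only on the line through $k$. Solving (\ref{int}) degree by degree, we see that $N_{\alpha\alpha}$ is a polynomial over $\mZ$ in the $H_{\gamma\delta}$ and in the fractions $1/\langle\lambda,k\rangle$ with primitive $k$. By Gauss's lemma $\Delta_\alpha N_{\alpha\alpha}$ has integer coefficients.

It remains to show that $N_{\alpha\alpha}$ has a pole of order at least $p=p(k,\alpha)$ along $\langle\lambda,k\rangle=0$, whenever $k\in K_\alpha$ and $p\ge1$. The symplectic substitution $(x_j,y_j)\mapsto(y_j,-x_j)$ changes the signs of $\lambda_j$ and $w_j$ and permutes the $H_{\gamma\delta}$ up to sign. So we may assume that all $k_j\ge0$. Set to zero all $H_{\gamma\delta}$ with $\gamma-\delta\notin\mZ k$. This cannot increase the order of the pole.

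Apply (\ref{S}) with $\rho_0=0$. Every nonzero vector $\rho_{k(v)}$ now equals $k/\langle\lambda,k\rangle$. Hence the contribution of a tree $t$ to $N_{\alpha\alpha}$ is $(-\langle\lambda,k\rangle)^{1-|t|}$ times a form of degree $|t|$ in the $H_{\gamma\delta}$ with nonnegative coefficients. No cancellation is possible, and it suffices to exhibit one tree with $p+1$ vertices whose contribution is nonzero.

The rules are as follows. A vertex with the monomial $x^\gamma y^\delta$ supplies the factor $w^\delta$. Each of its children removes from this factor one variable $w_i$ with $k_i>0$. The remaining factors must multiply to $w^\alpha$. The total momentum must be zero, and $k(v)\ne0$ is required for $v\ne o$. In the trees below $k(v)=k$ for all $v\ne o$.

In (\ref{K}) we can choose $j$ with $k_j>0$. Write
$$
  w^{\alpha+e_j-k}=w_{i_1}\cdots w_{i_r},\qquad r=d+1-|k| .
$$
A {\it simple insertion} of $w_i$ places a new vertex $w_iw_j$ in the middle of an edge. Its child removes $w_j$, so the result is multiplied by $w_i$.

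If $|k|\ge4$, start with the root $y^k$ and its only child $x^k$, which give $w^{k-e_j}$. Make simple insertions of $w_{i_1},\ldots,w_{i_r}$. The tree has $r+2=d+3-|k|$ vertices.

If $|k|=3$, start in the same way. Use simple insertions for the $l=l(k,\alpha)$ factors with passive indices. For each of the other $r-l$ factors $w_i$ place a vertex $y^k$ on an edge and give it a new leaf $x^k$ as a second child. The two children remove $w^{k-e_i}$ and leave $w_i$. The tree has $2+l+2(r-l)=2d-2-l$ vertices.

If $|k|=2$, then $d\ge3$ and $r=d-1\ge2$. Start with the root $w_{i_1}y^k$ and its child $w_{i_2}x^k$, and make $r-2$ simple insertions. The tree has $d-1$ vertices.

If $k=e_j$, then $r=d$. Start with the root $w_{i_1}y_j$ and its child $w_{i_2}x_j$. For each of the other $d-2$ factors $w_i$ place a vertex $x_jy_j^2$ on an edge and give it a new leaf $w_ix_j$ as a second child. The tree has $2d-2$ vertices.

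In each case the number of vertices is $p+1$. \qed

\subsection{Proof of Proposition \ref{prop:res}}

The coefficients $H_{\alpha'\beta'}$, $H_{\alpha''\beta''}$ in question belong to nonresonant monomials, so we may assume that $\calA H_*=0$. Write the transformation as the time-one map of a Hamiltonian $F^{(1)}+F^{(2)}+\ldots$, where $F^{(i)}$ has degree $i$ in the $H_{\gamma\delta}$. The linear part $H_*-\calD F^{(1)}$ of the normal form lies both in the kernel and in the image of $\calD$. So it vanishes, and $F^{(1)}=\calB H_*+\calA F^{(1)}$. The quadratic part is therefore
$$
  \calA\Big(\frac12\{F^{(1)},H_*\}-\calD F^{(2)}\Big)=\frac12\calA\{\calB H_*,H_*\},
$$
independently of the transformation.

Let $G'=x^{\alpha'}y^{\beta'}$ and $G''=x^{\alpha''}y^{\beta''}$ have degrees at least 3 and momenta $k',k''$ with $\langle\lambda,k'\rangle=-\langle\lambda,k''\rangle=\omega$. The product $H_{\alpha'\beta'}H_{\alpha''\beta''}$ enters the quadratic part with the factor
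$$
  \frac1\omega\{G',G''\}=\frac1\omega\sum_i\pi_i\,\frac{G'G''}{w_i},\qquad
  \pi_i=\beta'_i\alpha''_i-\alpha'_i\beta''_i=\beta'_ik''_i-\beta''_ik'_i .
$$
We need such a pair and an index $i$ with $G'G''=w_ix^\alpha y^\beta$ and $\pi_i\ne0$.

In the given elementary term take an edge with the divisor $\omega$. Let $j$ be its color. Contract all other edges. We get a pair with $G'G''=w_jx^\alpha y^\beta$, and one of the numbers $\beta'_j\alpha''_j$, $\alpha'_j\beta''_j$ is positive. If $\pi_j\ne0$, we are done. Otherwise both numbers are positive, so $w_j$ divides $G'$ and $G''$. Then
$$
  x^\alpha y^\beta=w^\gamma\xi'\xi'',\qquad 0\ne\gamma\in\mZ_+^n,
$$
where $\xi',\xi''\ne1$ are the monomials of least degree with momenta $k',k''$.

Suppose that $\sign k'_i\ne\sign k''_i$ for some $i$, where $\sign0=0$. By symmetry assume that $k''_i\ne0$. For the pair $(w_i\xi',w^\gamma\xi'')$ the number $\beta'_ik''_i$ is nonzero, and $-\beta''_ik'_i$ is zero or has the same sign. So $\pi_i\ne0$.

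Suppose that $\sign k'_i=\sign k''_i$ for all $i$. The vector $k''$ is not a positive multiple of $k'$, since $\omega\ne0$. Hence one of these vectors, say $k''$, has $|k''|\ge3$. Take $i$ with $k'_i\ne0$. The values of $\pi_i$ for the pairs $(w^\gamma\xi',w_i\xi'')$ and $(w_iw^\gamma\xi',\xi'')$ differ by $k'_i+k''_i\ne0$, so one of them is nonzero. \qed

\subsection{One degree of freedom}

Theorem 2 of \cite{Tre} gives necessary conditions for a monomial in the $H_{\gamma\delta}$ to occur in the normal form. For $n=1$ the absence of cancellations in (\ref{S}) lets us say exactly which monomials occur.

\begin{prop}
Let $n=1$, $\lambda\ne0$, and $M=\prod_{v=1}^sH_{\alpha_v\beta_v}$, where $s\ge2$ and $\sum\alpha_v=\sum\beta_v=d+s-1$. The coefficient of $M$ in $N_{dd}$ is zero if $\alpha_v=\beta_v$ for all $v$. Otherwise it is a positive integer multiple of $(-\lambda)^{1-s}$.
\end{prop}

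{\it Proof}. Put $k_v=\alpha_v-\beta_v$. By (\ref{S}) with $\rho_0=0$ and by (\ref{int}), the coefficient is a nonnegative integer multiple of $(-\lambda)^{1-s}$. It is nonzero exactly when there is a rooted tree on the vertices $1,\ldots,s$ in which each $v$ has at most $\beta_v$ children and $k(v)\ne0$ for $v\ne o$. This is impossible if all $k_v=0$. In the other case we construct such a tree. Vertices with $k_v=0$ can be placed on edges at the end, so assume that there are none.

Begin with the vertices having $k_v>0$. Arrange those with $\beta_v\ge1$ in a chain. Those with $\beta_v=0$ have $k_v\ge3$. If both groups are nonempty, attach one vertex of the second group below the chain. We obtain a forest in which all branches have positive momenta. Moreover, either it is a single tree, or each of its trees has momentum at least 3.

Add the vertices with $k_v<0$ one at a time as new roots. Each has $\beta_v\ge\max(2,|k_v|)$. If the forest has at most $\beta_v$ trees, attach all of them to $v$. The momentum of the resulting tree is positive unless $v$ is the last vertex. If the forest has more than $\beta_v$ trees, attach $\beta_v$ of them. The new tree has momentum at least $3\beta_v-|k_v|\ge4$. Thus both properties of the forest persist until the last step. At the last step the total momentum becomes zero, so the first alternative occurs and we obtain the required tree. \qed

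\end{document}
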